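# Extended states of full dimension and a sharp transport cross-over in period-doubling lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all extended states of a tight binding chain built from two arbitrary cells in period-doubling order. The answer depends on a renormalization invariant $\kappa(E)$. Where $|\kappa|<1$, an energy is extended exactly when the two cell matrices commute or an explicit series of traces converges. Clustering arguments detect only countably many of these energies. We prove that the full set has Hausdorff dimension one in every open interval of this regime that meets the spectrum. At $|\kappa|=1$ only a countable family survives, and for $|\kappa|>1$ there is no extended state. In the last regime the dimension of the spectrum and all transport exponents are at most $\log 2/\log\rho<1$, where $\rho^3-3\rho=2|\kappa|$, and the transport bound is optimal. For $|\kappa|<1$ all transport exponents equal one. When $\kappa$ varies with energy, we obtain exact edges between the two regimes.

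## I. Introduction

Since the discovery of quasicrystals$^1$ and the renormalization analysis of the Fibonacci chain$^2$, substitution lattices have been the standard examples of systems whose eigenstates are neither localized nor extended. The period-doubling (PD) chain is one of the best understood. Bellissard, Bovier and Ghez$^3$ proved that its on-site version has singular continuous spectrum of zero Lebesgue measure. Severin, Dulea and Riklund$^4$ had nevertheless found a sequence of energies with periodic eigenfunctions.

Chakrabarti, Karmakar and Moitra$^5$ explained these states by clustering, in the spirit of the random dimer model$^6$ and of earlier work on the copper-mean chain$^7$. They allowed both site energies and hoppings to vary. At each level of renormalization they found finitely many energies at which a pair of identical blocks becomes transparent. These energies carry extended states if a certain invariant satisfies $|\kappa|\le1$, and lie in gaps otherwise. This suggested a cross-over between an extended and a critical regime.

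As Bovier and Ghez$^8$ pointed out, a mechanism that makes the block matrices commute at a finite level yields only countably many energies. It does not tell us whether other extended states exist, or whether the cross-over affects the spectrum as a whole. Later rigorous work has concentrated on on-site models. Damanik and Tcheremchantsev$^9$ used the special energies to bound wave packet spreading from below. Liu, Qu and Yao$^{10}$ showed that the on-site PD spectrum has Hausdorff dimension at least $\log\frac{1+\sqrt5}{2}/\log4$ at every coupling. Liu and Lv$^{11}$ recently proved that the Thue-Morse spectrum has dimension one. These dimension results concern the spectrum, and do not assert that the corresponding wavefunctions are bounded.

Here we give a necessary and sufficient condition for an energy to be extended, for a PD chain made of any two cells. We then show that for $|\kappa|<1$ the extended energies themselves have dimension one. This cannot be strengthened to positive measure, since the spectrum of an aperiodic chain of this kind is a null set$^{3,12}$. For $|\kappa|>1$ we prove an explicit bound, smaller than one, on the dimension of the spectrum and on the transport exponents. The cross-over is therefore a sharp transition in the wavefunctions, the spectrum and the dynamics. On the boundary $|\kappa|=1$ we classify the extended states, but make no claim about dimension or transport.

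Section II sets up the model and classifies its extended states. Sections III and IV treat the extended and critical regimes, and Section V treats wave packets. Section VI applies the results to particular models.

## II. The Tight Binding Model

A *cell* is a finite list of at least two sites. Each site carries a real energy $\epsilon$ and a hopping $t>0$ to the next site. Fix two cells $a$ and $b$, possibly of different lengths.

Let $\sigma$ be the substitution $a\to ab$, $b\to aa$, and let $u=abaaabab\ldots$ be its fixed point. Let $\Omega$ be the set of two-sided sequences all of whose finite words occur in $u$. The shift $S$ acts minimally on $\Omega$. Each $\omega\in\Omega$ gives a chain of cells, with hamiltonian

$$(H\psi)_j=t_j\psi_{j+1}+t_{j-1}\psi_{j-1}+\epsilon_j\psi_j. \tag{1}$$

Its spectrum $\Sigma$ does not depend on $\omega$. For a solution of $H\psi=E\psi$, the vectors $v_j=(\psi_j,\,t_{j-1}\psi_{j-1})^{\mathsf T}$ obey

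$$v_{j+1}=M(\epsilon_j,t_j)v_j,\qquad M(\epsilon,t)=\frac1t\begin{pmatrix}E-\epsilon&-1\\ t^2&0\end{pmatrix},\qquad \det M=1. \tag{2}$$

We call the solution, and its real energy, *extended* if

$$0<\inf_j\|v_j\|\le\sup_j\|v_j\|<\infty. \tag{3}$$

Extended energies belong to $\Sigma$. By minimality and compactness, an energy that is extended for one $\omega$ is extended for all.

For each $n$, every $\omega$ is a concatenation of the *$n$-blocks* $\sigma^n(a)$ and $\sigma^n(b)$. These share their first $2^n-1$ letters, which form a word $p_n$, and differ in the last. The last letter of $\sigma^n(a)$ is $a$ for even $n$ and $b$ for odd $n$.

Let $A_n,B_n$ be the transfer matrices of the two $n$-blocks. Put $A=A_0$, $B=B_0$, and

$$C=AB^{-1},\qquad \kappa(E)=\tfrac12\operatorname{Tr}C.$$

The block structure gives $A_nB_n^{-1}=C^{(-1)^n}$, $A_{n+1}=B_nA_n$ and $B_{n+1}=A_n^2$. Hence

$$A_{n+1}=C^{(-1)^{n+1}}A_n^2. \tag{4}$$

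The traces $x_n=\operatorname{Tr}A_n$ and $y_n=\operatorname{Tr}B_n$ satisfy

$$x_{n+1}=x_ny_n-2\kappa,\qquad y_{n+1}=x_n^2-2. \tag{5}$$

If $U_k$ is the transfer matrix across the first $k$ letters of $u$, then

$$U_{2^n+k}=U_kA_n\qquad(0\le k<2^n). \tag{6}$$

Thus $U_k$ is a product of distinct $A_n$, one for each nonzero binary digit of $k$. Every word in $\omega$ has a matrix of the form $U_kU_l^{-1}$. So if the $U_k$ are bounded, every nonzero solution is extended.

When $|\kappa|<1$, a real unimodular change of basis turns $C$ into a rotation by an angle $\varphi$ with $\cos\varphi=\kappa$. Identify the plane with $\mathbb C$ in this basis, and write

$$A_n\zeta=\mu_n\zeta+\nu_n\bar\zeta,\qquad |\mu_n|^2-|\nu_n|^2=1.$$

The square of this map has coefficients $\mu_n^2+|\nu_n|^2$ and $x_n\nu_n$. With $r_n=|\nu_n|$ and $\theta_n=\arg\mu_n$, Eq. (4) therefore gives

$$r_{n+1}=|x_n|r_n,\qquad x_n=2\sqrt{1+r_n^2}\,\cos\theta_n, \tag{7}$$

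$$\left|\theta_{n+1}-2\theta_n-(-1)^{n+1}\varphi\right|\le 2r_n^2. \tag{8}$$

The angles are lifted to $\mathbb R$ so that the difference in (8) is the principal argument of $1+r_n^2/\mu_n^2$. In this basis $\|A_n\|=\sqrt{1+r_n^2}+r_n\le e^{r_n}$, and (6) yields

$$\|U_k\|\le\exp(r_0+\dots+r_n)\qquad(k<2^{n+1}). \tag{9}$$

If $C=\pm I$, then $A=\pm B$, and $E$ is extended exactly when $|x_0|\le2$. All other cases are covered by the following theorem.

**Theorem 1.** *Let $E$ be real, with $C\ne\pm I$.*

*(a) If $|\kappa|<1$, then $E$ is extended if and only if $AB=BA$ or*

$$\sum_{n\ge0}|x_0x_1\cdots x_n|<\infty. \tag{10}$$

*In that case every nonzero solution is extended.*

*(b) If $|\kappa|=1$, let $e$ span the eigenspace of $C$. Then $E$ is extended if and only if $Ae=\pm e$ or $x_n=0$ for some $n$. The matrices $U_k$ are unbounded whether or not $E$ is extended.*

*(c) If $|\kappa|>1$, then $E$ is not extended.*

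The clustering energies of Ref. 5 are those with $B_n=-I$ for some $n$. At these energies either $B=-I$, or some $x_n$ vanishes and the series (10) terminates.

*Proof.* **Sufficiency.** In case (a), $r_0=0$ exactly when $A$ commutes with $C$, that is, with $B$. By (7), the stated condition is therefore equivalent to $\sum r_n<\infty$, and (9) applies.

In case (b), $Ae=\pm e$ implies $Be=\pm e$. Also, $x_n=0$ implies $B_{n+1}=-I$ and $A_{n+1}=-C^{\pm1}$. Either way, some solution equals $\pm e$ at all block boundaries of a fixed level, and is extended.

**Necessity when the $U_k$ are bounded.** We show that boundedness forces $|\kappa|<1$ and $\sum r_n<\infty$. Let $D$ be the unit disc, and put

$$D_n=\bigcup_{k<2^n}U_k^{-1}D.$$

By (6), $D_{n+1}=D_n\cup A_n^{-1}D_n$. These sets increase inside a fixed disc, so the areas $\delta_n=|D_{n+1}\setminus D_n|$ are summable. Since $A_n$ preserves area, the symmetric difference of $D_n$ and $A_n^{-1}D_n$ has area $2\delta_n$. The matrices $N_n=\int_{D_n}vv^{\mathsf T}\,dv$ thus satisfy

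$$N_{n+1}=N_n+O(\delta_n),\qquad A_nN_nA_n^{\mathsf T}=N_n+O(\delta_n). \tag{11}$$

As $C^{\pm1}=A_{n+1}A_n^{-2}$, it follows that

$$CN_nC^{\mathsf T}=N_n+O(\delta_n+\delta_{n+1}).$$

So $C$ preserves the positive definite matrix $\lim N_n$ and is conjugate to a rotation. Since $C\neq\pm I$, we have $|\kappa|<1$.

In the rotation basis, the map $N\mapsto CNC^{\mathsf T}$ turns the traceless part of a symmetric matrix through $2\varphi\notin2\pi\mathbb Z$. Hence $N_n$ is within $O(\delta_n+\delta_{n+1})$ of a scalar matrix. Now (11) gives $A_nA_n^{\mathsf T}=I+O(\delta_n+\delta_{n+1})$. Therefore $r_n\le\|A_n\|-1$ is summable.

**Necessity when the $U_k$ are unbounded.** Suppose $E$ is extended. We show that $|\kappa|=1$ and that the condition in (b) holds.

No $\omega$ can have two independent bounded solutions, since every prefix of $u$ occurs in $\omega$. In particular, the extended solution may be taken real. For small $c>0$, consider the pairs $(\omega,v)$ whose solution has norm in $[c,1]$ at every cell boundary. They form a nonempty compact set, which projects onto $\Omega$ by minimality. So each $\omega$ has a unique bounded direction. This direction is continuous in $\omega$, because its graph is closed. Let $\xi(\omega)$ be a unit vector along it.

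Let $M(\omega)\in\{A,B\}$ be the matrix of the cell $\omega_0$. The continuous function $\log\|M(\omega)\xi(\omega)\|$ has bounded sums along orbits. The Gottschalk-Hedlund theorem$^{13}$ states that such a function on a compact minimal system equals $g\circ S-g$ for a continuous $g$. Then $w=e^g\xi$ is continuous up to sign, is bounded away from zero, and satisfies

$$M(\omega)w(\omega)=\pm w(S\omega).$$

Both $p_nap_n$ and $p_nbp_n$ occur in $u$, and $p_n$ is a prefix and a suffix of $p_{n+1}$. So $\Omega$ contains two sequences $\omega^a,\omega^b$ that differ only at index $0$ and equal $u$ from index $1$ onwards.

On each side of cell $0$, the vectors $w(S^k\omega^a)$ and $w(S^k\omega^b)$ give, up to signs, two solutions of the same equation. They are asymptotic up to sign as $|k|\to\infty$. Their Wronskian therefore vanishes, and their ratio is $\pm1$. Thus $w(\omega^a)=\pm w(\omega^b)$ and $e:=w(S\omega^a)=\pm w(S\omega^b)$. This means $Ce=\pm e$, so $|\kappa|=1$.

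The letter of $\omega^a$ at index $2^n$ has $p_n$ on both sides. Hence $S^{2^n}\omega^a$ approaches the set $\{\omega^a,\omega^b\}$, and $A_ne$ approaches $\{e,-e\}$. By (4) and the Cayley-Hamilton theorem,

$$A_{n+1}e=C^{\pm1}(x_nA_ne-e).$$

It follows that $x_n$ approaches the set $\{0,2,-2\}$. It also follows that the numbers $c_n=\det(e,A_ne)$, which tend to zero, obey $c_{n+1}=\pm x_nc_n$.

Suppose no $c_n$ vanishes. Then $|x_n|<1$ infinitely often. Let $X_n$ be the point of $\{0,\pm2\}$ nearest to $x_n$. For large $n$, Eq. (5) gives

$$X_{n+1}=X_n(X_{n-1}^2-2)-2\kappa$$

exactly, since both sides are integers. But then a value $X_n=0$ is followed by $-2\kappa,2\kappa,2\kappa,\ldots$ and never recurs, a contradiction.

So either some $x_n$ vanishes or $c_0=0$. In the second case $Ae=\lambda e$ and $A_ne=\pm\lambda^{2^n}e$, which forces $\lambda=\pm1$. ∎

## III. Fractal Analysis of the Extended Regime

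We now show that (10) converges far more often than it terminates. From here on, $X\lesssim Y$ means $X\le cY$, with $c$ independent of the level, the time scale, and the energy in the compact set considered.

**Theorem 2.** *Let $J$ be an open interval that meets $\Sigma$ and on which $|\kappa|<1$. For every $s\in(0,1)$ there are a compact set $F\subset J$ and a probability measure $m$ on $F$ such that*

$$\sup_{E\in F}\sup_k\|U_k(E)\|<\infty,\qquad m(I)\lesssim|I|^s\ \text{ for all intervals }I.$$

*In particular, the extended energies in $J$ have Hausdorff dimension one.*

By (8), the angle nearly doubles while $r_n$ is small. We keep those branches of the doubling map along which $r_n$ contracts. Liu and Lv$^{11}$ select branches in this way for the Thue-Morse spectrum, using a central limit theorem. Here the contraction comes from the orbit $\theta_n=(-1)^n\varphi/3$, and (9) converts it into a bound on the wavefunctions.

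**Lemma 1.** *Let $\pi<|\varphi_0|<2\pi$ and $g_j(\tau)=2^j\tau+(-1)^j\varphi_0/3$. For each $s\in(0,1)$ there are an even $N$, a number $\eta\in(0,1)$, and at least $2^{sN}+1$ disjoint closed arcs of $\mathbb R/2\pi\mathbb Z$, each of length $4\pi2^{-N}$, on which*

$$\prod_{j=0}^{N-1}\big(|2\cos g_j(\tau)|+\eta\big)\le\tfrac12.$$

*Proof.* The assumption gives $q:=|2\cos(\varphi_0/3)|<1$. The function $\Lambda(\theta)=\log(|2\cos\theta|+\eta)$ has Lipschitz constant at most $2/\eta$. Its mean $\bar\Lambda$ is positive and tends to zero with $\eta$, because $\log|2\cos\theta|$ has mean zero.

Fix an integer $R$ with $R/(R+1)>s$, and then fix $\eta$ so that

$$2R\bar\Lambda+\log(q+\eta)<0.$$

Take $N=(R+1)L$, with $L$ large and even.

The sum $\Phi(\tau)=\sum_{j<RL}\Lambda(g_j(\tau))$ has mean $RL\bar\Lambda$ and is at least $RL\log\eta$. By Markov's inequality, the set where $\Phi\le2RL\bar\Lambda$ fills a fraction at least $c_1=\bar\Lambda/(2\bar\Lambda-\log\eta)$ of the circle. So at least $c_12^{RL}$ of the points $\tau_l=2\pi l\,2^{-RL}$ lie within $\pi2^{-RL}$ of this set.

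Around each such point take the arc $|\tau-\tau_l|\le2\pi2^{-N}$. These arcs are disjoint. On each, the Lipschitz bound gives $\Phi\le2RL\bar\Lambda+4\pi/\eta$. For $j\ge RL$ we have $2^j\tau_l\in2\pi\mathbb Z$, so on the same arc

$$\sum_{RL\le j<N}\Lambda(g_j(\tau))\le L\log(q+\eta)+4\pi/\eta.$$

The sum of the two bounds tends to $-\infty$ as $L$ grows. Also $c_12^{RL}\ge2^{sN}+1$ for large $L$. ∎

*Proof of Theorem 2.* **A clustering energy in $J$.** Choose a finitely supported approximate eigenvector for a point of $\Sigma\cap J$, with error smaller than the distance from that point to the ends of $J$. For large $n$, a copy of it fits in the interior of $\sigma^n(a)$. Close this block into a ring with Bloch phase $\pi/2$. The resulting hermitian matrix has an eigenvalue $E_0\in J$, and $x_n(E_0)=2\cos(\pi/2)=0$. By (7), $r_{n_0}(E_0)=0$ for some even $n_0$.

On a small compact interval $J_0\subset J$ centred at $E_0$, choose the rotation basis and $\varphi$ smoothly in $E$. The lifts $\theta_n$ are then smooth too. Adding a multiple of $2\pi$ to $\varphi$, we may assume that $\varphi_0=\varphi(E_0)$ satisfies $\pi<|\varphi_0|<2\pi$. Take $N$, $\eta$ and the arcs from Lemma 1.

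Note that $g_{j+1}=2g_j+(-1)^{j+1}\varphi_0$. Compare this with (7) and (8) over $N$ steps. If $\delta>0$ and $J_0$ are small enough, the following holds. Whenever $n$ is even, $E\in J_0$ and $r_n\le\delta$, then with $\tau=\theta_n-\varphi_0/3$ and $0\le j\le N$,

$$r_{n+j}\le3^jr_n,\qquad|\theta_{n+j}-g_j(\tau)|\le\frac\eta4,\qquad|x_{n+j}|\le|2\cos g_j(\tau)|+\eta. \tag{12}$$

**A starting interval.** Since $\varphi_0\notin\pi\mathbb Z$, we have $\max_\theta|\cos\theta\cos(2\theta\pm\varphi_0)|<1$. After decreasing $\delta$ and $J_0$, there is therefore $\lambda\in(1,2)$ such that $r_n\le\delta$ implies $|x_nx_{n+1}|\le\lambda^2$. Also $r_{n_0}(E)\le c_2|E-E_0|$ for some $c_2>0$. For large even $n$, put

$$I_0=\{E:|E-E_0|\le\delta c_2^{-1}\lambda^{n_0-n}\}\subset J_0.$$

By induction, $r_l\le\delta\lambda^{l-n}$ on $I_0$ for even $l\in[n_0,n]$, and $r_{l+1}\le3r_l$. So $r_0+\dots+r_n$ is bounded independently of $n$. By (9), so are all transfer matrices inside $\sigma^n(a)$.

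Take a real solution with a fixed unit initial vector $v$. Differentiating (2) gives the Prüfer identity

$$\frac{d}{dE}\arg(A_nv)=-\frac{\sum_j\psi_j^2}{\|A_nv\|^2},$$

where the sum runs over the block. On $I_0$ the right side has modulus $\gtrsim2^n$. Hence $\arg(A_nv)$ changes by $\gtrsim(2/\lambda)^n$ across $I_0$.

This change differs from that of $\theta_n$ by a bounded amount. Indeed, the change of basis does not depend on $n$, and in the rotation basis

$$A_n\zeta=\mu_n\zeta\left(1+\frac{\nu_n\bar\zeta}{\mu_n\zeta}\right),$$

where the bracket has positive real part. We may therefore fix an even $n=n_1$ for which $\theta_{n_1}(I_0)$ has length at least $2\pi$.

**The Cantor set.** We construct closed intervals of generations $k=0,1,\ldots$, beginning with $I_0$. An interval $I$ of generation $k$ will satisfy

$$r_{n_1+iN}\le2^{-i}\delta\ \text{ on }I\quad(0\le i\le k),\qquad|\theta_{n_1+kN}(I)|\ge2\pi. \tag{13}$$

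Given such an interval, put $n=n_1+kN$. The image of $I$ under $\theta_n-\varphi_0/3$ contains lifts of all but at most one of the arcs of Lemma 1. Select $Z=\lceil2^{sN}\rceil$ of these lifts, and for each choose a closed subinterval $I'\subset I$ that is mapped onto it. These subintervals are disjoint.

On $I'$, Lemma 1, (7) and (12) give $r_{n+N}\le r_n/2$. Moreover, $g_N$ stretches the arc to length $4\pi$, so $|\theta_{n+N}(I')|\ge4\pi-\eta/2>2\pi$. Thus $I'$ satisfies (13) for $k+1$.

Let $F$ be the set of points that belong to an interval of every generation. By (12) and (13), $r_0+\dots+r_{n_1+kN}$ is bounded on the intervals of generation $k$, uniformly in $k$. So (9) bounds all $U_k$ uniformly on $F$.

The same bound and the product rule give $\|dA_n/dE\|\lesssim2^n$ on generation $k$, with $n=n_1+kN$. Since $|\mu_n|\ge1$, we also get $|d\theta_n/dE|\lesssim2^n$. By (13), each interval of generation $k$ has length at least $c_32^{-kN}$, for a fixed $c_3>0$.

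Let $m$ give mass $Z^{-k}$ to each interval of generation $k$. An interval $I$ with $c_32^{-(k+1)N}<|I|\le c_32^{-kN}$ meets at most two of them. Hence $m(I)\le2Z^{-k}\lesssim|I|^s$. The mass distribution principle gives $\dim_HF\ge s$. ∎

## IV. Fractal Analysis of the Critical Regime

For $\kappa_0>1$, define $h>0$, $\rho>2$ and $d<1$ by

$$\kappa_0=\cosh3h,\qquad\rho=2\cosh h,\qquad d=\frac{\log2}{\log\rho}. \tag{14}$$

Equivalently, $\rho$ is the real root of $\rho^3-3\rho=2\kappa_0$.

**Theorem 3.** *If $|\kappa|\ge\kappa_0>1$ on a compact interval $J$, then the upper box dimension of $\Sigma\cap J$, and hence its Hausdorff dimension, is at most $d$.*

Let $f,g$ be real solutions at energy $E$ with Wronskian $t_j(f_{j+1}g_j-g_{j+1}f_j)=1$. For a finite interval $I$ of sites, put

$$\Delta(I)=\big(\|f\|_I^2\,\|g\|_I^2-\langle f,g\rangle_I^2\big)^{1/2},\qquad K(j,i)=f_jg_i-g_jf_i,$$

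where the norms are those of $\ell^2(I)$. Neither quantity depends on the choice of $f,g$. The use of $1/\Delta(I)$ as the energy scale of an interval is due to Jitomirskaya and Last and to Killip, Kiselev and Last$^{14}$. The new ingredient is the following estimate, which requires no information about the orbit of the trace map.

**Lemma 2.** *On a compact set of energies where $|\kappa|\ge\kappa_0>1$, every $n$-block $I$ satisfies $\Delta(I)\gtrsim\rho^n$.*

*Proof.* Consider the quadratic forms $Q_n(v)=\sum_{k<2^n}\|U_kv\|^2$. Each cell has at least two sites, so the solution entering either $n$-block with vector $v$ has $\|\psi\|_I^2\gtrsim Q_n(v)$. Hence $\Delta(I)\gtrsim\sqrt{\det Q_n}$.

By (6),

$$Q_{n+1}(v)=Q_n(v)+Q_n(A_nv).$$

Let $e^{\pm s_n}$, with $s_n\ge0$, be the singular values of $A_n$ for the inner product $Q_n$. Then

$$\det Q_{n+1}=(1+e^{2s_n})(1+e^{-2s_n})\det Q_n=(2\cosh s_n)^2\det Q_n. \tag{15}$$

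Furthermore,

$$Q_{n+1}(A_nv)=Q_n(A_nv)+Q_n(A_n^2v)\le e^{2s_n}Q_{n+1}(v).$$

So $A_n$ has norm at most $e^{s_n}$ for $Q_{n+1}$ as well. The same holds for $A_n^{-1}$, since a unimodular $2\times2$ matrix and its inverse have equal norms.

The matrix $A_{n+1}A_n^{-2}=C^{\pm1}$ has spectral radius at least $e^{3h}$. Taking its norm for $Q_{n+1}$ gives

$$s_{n+1}+2s_n\ge3h.$$

Summing, we get $s_0+\dots+s_{n-1}\ge(n-1)h$. On $[0,\infty)$ the function $\log\cosh$ is increasing, convex and 1-Lipschitz. Thus (15) gives

$$\sqrt{\det Q_n}\ge\big(2\cosh(h-h/n)\big)^n\ge e^{-h}\rho^n.\qquad∎$$

*Proof of Theorem 3.* Energies with a nonzero polynomially bounded solution are dense in $\Sigma$, by Shnol's theorem$^{15}$. Let $E\in J$ be one of them, with real solution $f$.

Let $w_i>0$ be the squared norms of $f$ on successive $n$-blocks. If $w_{i-1}+w_{i+1}>3w_i$ held for all $i$, then $w_i$ would grow exponentially in one direction. So there are consecutive blocks $I_-,I,I_+$ with

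$$\|f\|_{I_-}^2+\|f\|_{I_+}^2\le3\|f\|_I^2.$$

Add a multiple of $f$ to $g$ so that $\langle f,g\rangle_{I_+}=0$, and put

$$\chi_j=f_j-\|g\|_{I_+}^{-2}\sum_{i\in I_+,\ i<j}K(j,i)g_i.$$

Then $\chi_j=f_j$ for $j\le\min I_+$, and $\chi_j=0$ for $j\ge\max I_+$. The sequence $(H-E)\chi$ equals $-g/\|g\|_{I_+}^2$ on $I_+$ and vanishes elsewhere. Its norm is $1/\|g\|_{I_+}=\|f\|_{I_+}/\Delta(I_+)$.

Make the mirror-image modification on $I_-$. The resulting vector is supported in the three blocks and equals $f$ on $I$. By Lemma 2,

$$\|(H-E)\chi\|\lesssim\rho^{-n}\|\chi\|.$$

Thus $E$ lies within $O(\rho^{-n})$ of an eigenvalue of $H$ restricted to three consecutive $n$-blocks. There are at most eight such matrices, each of size $O(2^n)$. Taking closures and adding the endpoints of $J$, we cover $\Sigma\cap J$ by $O(2^n)$ intervals of length $O(\rho^{-n})$. This holds for every $n$, which proves the theorem. ∎

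## V. Spreading of Wave Packets

For an electron starting at site $0$, define the time-averaged probabilities

$$P_T(j)=\frac2T\int_0^\infty e^{-2t/T}|\langle j|e^{-itH}|0\rangle|^2\,dt=\frac1{\pi T}\int_{\mathbb R}|G_j(E+i/T)|^2\,dE. \tag{16}$$

Here $G_j(z)=\langle j|(H-z)^{-1}|0\rangle$, and the second equality is Parseval's identity. For $p>0$, let $X_p(T)=\sum_j|j|^pP_T(j)$. The transport exponents $\beta^+(p)$ and $\beta^-(p)$ are the upper and lower limits of $\log X_p(T)/(p\log T)$ as $T\to\infty$. The general ballistic bound$^{15}$ is $\beta^+(p)\le1$.

**Theorem 4.** *The following hold for every $\omega\in\Omega$ and every $p>0$.*

*(a) If $|\kappa|<1$ at some point of $\Sigma$, then $\beta^-(p)=\beta^+(p)=1$.*

*(b) If $|\kappa|\ge\kappa_0>1$ on $\Sigma$, then $\beta^+(p)\le d$, with $d$ given by (14).*

*(c) For every $\kappa_0>1$ there is a pair of cells with $|\kappa|\equiv\kappa_0$ for which $\beta^-(p)\ge d-4/p$. For these cells, $\beta^\pm(p)\to d$ as $p\to\infty$.*

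*Proof.* We use two facts. First, for bounded $z$ the equation at site $0$ gives

$$|G_{-1}|+|G_0|+|G_1|\gtrsim1, \tag{17}$$

while $G$ solves the homogeneous equation at all other sites.

Second, let $\phi$ and $\psi$ be solutions at a complex energy $z$ and a real energy $E$, with the same data at the left end of an interval $I$. Variation of constants gives

$$\phi_j-\psi_j=(z-E)\sum_{i\in I,\ i<j}K(j,i)\phi_i\qquad(j\in I).$$

By Lagrange's identity, the sum of $K(j,i)^2$ over $i<j$ in $I$ is $\Delta(I)^2$. Hence$^{14}$

$$\|\phi-\psi\|_I\le|z-E|\,\Delta(I)\,\|\phi\|_I. \tag{18}$$

The same holds if the data agree at the right end.

**(a)** We apply the method of Ref. 9 to the set $F$ of Theorem 2. Since $m(I)\lesssim|I|^s$, the $1/T$-neighbourhood of $F$ has Lebesgue measure $\gtrsim T^{s-1}$.

For $E$ in this neighbourhood, $z=E+i/T$ is within $2/T$ of an energy at which all transfer matrices are uniformly bounded. Expand a product of $O(T)$ one-site matrices about that energy. Its norm at $z$ is $\lesssim(1+O(1/T))^{O(T)}\lesssim1$, and the same holds for its inverse. With (17), this gives $\sum_j|j|^p|G_j|^2\gtrsim T^{p+1}$. By (16), $X_p(T)\gtrsim T^{p+s-1}$. Now let $s\to1$.

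**(b)** After decreasing $\kappa_0$ by an arbitrarily small amount, we may assume $|\kappa|\ge\kappa_0$ on a compact neighbourhood $W$ of $\Sigma$. For $E\notin W$, the Combes-Thomas estimate$^{15}$ gives $|G_j|\lesssim e^{-c|j|}/\operatorname{dist}(E,\Sigma)$. These energies contribute $O(1)$ to $X_p(T)$.

For $E\in W$ and $j\ge0$, summation by parts gives the current identity

$$Y_j:=\frac1T\sum_{i>j}|G_i|^2=t_j\,|\operatorname{Im}(G_{j+1}\bar G_j)|.$$

Let $I=[j+1,j+l]$, and let $\psi$ be the solution at $E$ that agrees with $G$ at $j$ and $j+1$. The Wronskian of $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ has modulus $Y_j$. Therefore

$$\|\psi\|_I^2\ge2\|\operatorname{Re}\psi\|_I\,\|\operatorname{Im}\psi\|_I\ge2Y_j\Delta(I).$$

Combining this with (18), we obtain

$$Y_j-Y_{j+l}=\frac{\|G\|_I^2}{T}\ge\frac{2\Delta(I)/T}{(1+\Delta(I)/T)^2}\,Y_j. \tag{19}$$

By Lemma 2 we can choose $n$, with $2^n\lesssim T^d$, such that every $n$-block has $\Delta\ge T$. Within a block, take the shortest initial segment $I$ with $\Delta(I)\ge T$. On two-site intervals $\Delta$ is bounded. Adding a site to an interval of at least two sites multiplies $\Delta$ by at most a constant, because each amplitude is controlled by the preceding two. So $T\le\Delta(I)\lesssim T$ for large $T$.

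By (19), the current drops by a fixed factor across each $n$-block to the right of the origin. The argument to the left is identical. Since $\|G\|\le T$,

$$\sum_{|j|>L}|G_j|^2\lesssim T^2\exp(-cL/T^d).$$

Splitting the moment at $L=T^d\log^2T$ and using $\sum_jP_T(j)=1$, we find $X_p(T)\le(T^d\log^2T)^p+O(1)$.

**(c)** Writing each site as $(\epsilon,t)$, take

$$a=\big((0,1),(0,\rho)\big),\qquad b=\big((1-\rho^2,\rho),(1-\rho^2,\rho)\big). \tag{20}$$

This is a mixed model, so $\kappa$ is constant by Eq. (22) below. At $E=1$, the matrix $M=M(1-\rho^2,\rho)$ has trace $\rho$ and eigenvalues $e^{\pm h}$. Direct multiplication gives $A=-M^{-1}$ and $B=M^2$. Thus $C=-M^{-3}$ and $|\kappa|=\kappa_0$. By induction,

$$A_n=-M^{(-1)^{n+1}},\qquad B_n=M^{2(-1)^n}.$$

Use a norm in which the eigenvectors of $M$ are orthonormal. The form $Q_n$ is then diagonal, with entries

$$\prod_{i<n}\big(1+e^{\pm2(-1)^ih}\big)\lesssim\rho^n.$$

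The interval $I=[-2^n,2^n]$ lies in two adjacent $n$-blocks, and $A_n,B_n$ are bounded. So a solution entering the first block with a unit vector has squared norm $\lesssim\rho^n$ on the two blocks. It follows that $\Delta(I)\lesssim\rho^n$. It also follows that a solution with unit vector at any site of $I$ has $\|\psi\|_I\lesssim\rho^n$.

Choose $n$ with $\rho^n$ comparable to $T$ and $\Delta(I)\le T/4$. Let $|E-1|\le1/T$ and $z=E+i/T$. By (18), the transfer matrices at $z$ inside $I$ have norm $\lesssim T$. By (17), some $j$ with $|j|\ge2^n-1$ then has $|G_j|\gtrsim1/T$. Integrating over these energies in (16) gives $X_p(T)\gtrsim T^{dp-4}$. ∎

## VI. Particular Models

In the notation of Ref. 5, the cell $a$ is a doublet of $\beta$ and $\gamma$ sites, and $b$ is a pair of $\alpha$ sites:

$$a=\big((\epsilon_\beta,t_S),(\epsilon_\gamma,t_2)\big),\qquad b=\big((\epsilon_\alpha,t_1),(\epsilon_\alpha,t_1)\big).$$

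Here $t_1=t_{\alpha\alpha}=t_{\alpha\beta}$ and $t_2=t_{\gamma\alpha}=t_{\gamma\beta}$. The model with four distinct long hoppings is also covered by our theorems, with the cells $\beta\gamma\alpha\alpha$ and $\beta\gamma\beta\gamma$.

Put $M_\alpha=M(\epsilon_\alpha,t_1)$. Using $B^{-1}=(\operatorname{Tr}M_\alpha)M_\alpha^{-1}-I$, one finds

$$\kappa(E)=\frac{t_S^2+t_2^2+(\epsilon_\alpha-\epsilon_\beta)\left[(t_2/t_1)^2(E-\epsilon_\alpha)-(E-\epsilon_\gamma)\right]}{2t_2t_S}. \tag{21}$$

This is $1-\mathcal I$, where $\mathcal I$ is the invariant of Ref. 5. For $t_1=t_2=t_L$ it reduces to the constant

$$\kappa=\frac{t_L^2+t_S^2-(\epsilon_\alpha-\epsilon_\beta)(\epsilon_\alpha-\epsilon_\gamma)}{2t_Lt_S}. \tag{22}$$

**(i) The on-site model.** Here $t_L=t_S$ and $\epsilon_\alpha=\epsilon_\gamma\ne\epsilon_\beta$. Then $\kappa=1$, $C\ne I$, and $e=M_\alpha(1,0)^{\mathsf T}$. The condition $Ae=\pm e$ is equivalent to $M_\alpha^2e=\pm e$, which holds only at $E=\epsilon_\alpha$. By Theorem 1(b), the extended energies are exactly $\epsilon_\alpha$ and the zeros of the $x_n$. The list of Refs. 4 and 5 is thus complete in this case. The same applies to the multi-band array of equally spaced $\delta$-potentials at wave numbers $q$ with $\sin q\ne0$, where the amplitudes obey an on-site equation.

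**(ii) The transfer model.** With equal site energies and $r=t_L/t_S\ne1$, we have $\kappa=(r+r^{-1})/2>1$. There are no extended states. The dimension of $\Sigma$ and all transport exponents are at most

$$d=\frac{\log2}{\log(r^{1/3}+r^{-1/3})}.$$

This tends to zero at strong modulation, in contrast with the uniform lower bound for the on-site spectrum$^{10}$. The expression $1/d$ is known as the dynamical exponent of the critical PD Ising quantum chain$^{16}$, where it describes scaling at a single energy. Lemma 2 shows that this rate is a bound at every energy, for any cells with the same invariant.

**(iii) The mixed model.** By (22), $|\kappa|<1$ is equivalent to

$$(t_L-t_S)^2<(\epsilon_\alpha-\epsilon_\beta)(\epsilon_\alpha-\epsilon_\gamma)<(t_L+t_S)^2.$$

In this region the extended energies have dimension one near every point of $\Sigma$, and all transport exponents equal one. The example of Ref. 5, with $(\epsilon_\alpha,\epsilon_\beta,\epsilon_\gamma,t_L,t_S)=(4,0,3,1,2)$, has $\kappa=1/4$ and belongs here. Outside the closure of the region, there are no extended states, $\Sigma$ has dimension below one, and transport is sub-ballistic. The cells (20) show that the transport bound is optimal within the mixed model.

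**(iv) The general model.** If $t_1\ne t_2$ and $\epsilon_\alpha\ne\epsilon_\beta$, then $\kappa$ is linear in $E$. The solutions of $\kappa(E)=\pm1$ are exact edges between the two regimes.

Ref. 5 considers $\epsilon_\alpha=1$, $\epsilon_\beta=0$, $\epsilon_\gamma=0.1$, $t_1=1$, $t_2=1.1$ and $t_S=2$. For these values

$$\kappa(E)=\frac{410+21E}{440},$$

and $\Sigma\subset[-5,5]$. Trial vectors on a $\beta$ site and on a $\beta\gamma$ doublet show that $\min\Sigma\le0$ and $\max\Sigma\ge2$. So the edge $E=10/7$ has spectrum on both sides. Below it the extended energies have dimension one, and above it there are none.

Ref. 5 reports, on numerical evidence, an additional extended state at the edge itself. There $x_0=-16229/10780$ and $y_0=-89/49$, so $C\ne\pm I$ and $Ae\ne\pm e$. By induction from (5), the reduced denominators of $x_n$ and $y_n$ contain the prime $7$ exactly to the power $2^{n+1}$. Hence no $x_n$ vanishes. By Theorem 1(b), this state is not extended in the strict sense (3).

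**(v) The copper-mean chain.** Consider site energies $\epsilon_P\ne\epsilon_Q$ arranged by $P\to PQQ$, $Q\to P$, with unit hopping. The cells $a=PQQ$ and $b=PP$ follow the PD rule, and

$$2\kappa(E)=E+\epsilon_P-2\epsilon_Q.$$

If $|\epsilon_P-\epsilon_Q|<2$, then at $E=\epsilon_Q$ we have $|\kappa|<1$ and $AB=BA$, so this energy lies in $\Sigma$. The extended energies therefore have dimension one, although clustering$^7$ detects only countably many, and all transport exponents equal one. If $|\epsilon_P-\epsilon_Q|>4$, then $|\kappa|>1$ on $\Sigma$, because $\Sigma$ lies within distance $2$ of $\{\epsilon_P,\epsilon_Q\}$. There are then no extended states, and transport is sub-ballistic. Both regimes thus occur in a chain with purely on-site modulation.
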